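\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\reach}{\xrightarrow{*}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }
\DeclareMathOperator{\Reach}{Reach}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Die}{Die}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cone}{cone}

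\begin{document}

\title{Structural Liveness of Pushdown Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Petri net, pushdown net, inhibitor arc, liveness, structural liveness, amalgamation}

\begin{abstract}
We prove that liveness and structural liveness are decidable for Petri nets
with a pushdown stack. For Petri nets with hierarchical inhibitor arcs, we show
that both problems are Ackermann-complete. Structural liveness is
Ackermann-hard already for conservative nets with one inhibiting place, and it
is undecidable with two. In contrast to liveness, the semilinear home-space
problem becomes undecidable as soon as a stack or a single inhibitor arc is
added.

The main tool is a general finite-cover theorem: whenever the runs of a system
carry a well-quasi-order with amalgamation, every semilinear set of outputs is
generated by pumping finitely many runs. Its proof is short and rests on
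Kronecker's approximation theorem. It also implies that a stack does not let
population protocols stably compute any non-semilinear predicate.
\end{abstract}

\maketitle

\section{Introduction}

A marking of a Petri net is \emph{live} if no execution from it can disable an
action forever. Hack~\cite{Hac74} proved that the \emph{liveness} problem is
recursively equivalent to the \emph{reachability} problem, and both are
Ackermann-complete~\cite{LS19,CO21,Ler21}.

The \emph{structural liveness} problem asks whether a net has any live marking.
Its decidability was still open in 2016~\cite{BE16}. Jan\v{c}ar and
Purser~\cite{JP19} showed it to be decidable and EXPSPACE-hard, and an
Ackermannian upper bound follows from the work of Jan\v{c}ar and
Leroux~\cite{JL24} on the \emph{home-space} problem. For conservative nets,
Jan\v{c}ar, Leroux, and Val\r{u}\v{s}ek~\cite{JLV26} obtained
EXPSPACE-completeness.

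Petri nets can express neither recursion nor tests for zero. Recursion is added
in \emph{pushdown nets}, whose reachability problem was a long-standing open
question until Guttenberg, Keskin, and Meyer~\cite{GKM26} proved it decidable.
Restricted tests for zero are added in nets with \emph{hierarchical inhibitor
arcs}, where reachability is decidable as well~\cite{Rei08,GCL25}.

Two obstacles separate these results from liveness. First, Hack's reduction
relies on the dead markings forming a downward closed subset of $\N^d$, and
this fails in both extensions. Second, to refute structural liveness one must
show that \emph{every} marking can reach a dead one, and this is not a
reachability question.

\emph{Our contribution.}
The main result is that \emph{liveness and structural liveness of pushdown nets
are decidable}. The live marking may even be required to lie in a given
semilinear set. For nets with hierarchical inhibitor arcs, we show that these
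problems are \emph{Ackermann-complete}.

We remove the first obstacle by following a dead configuration until its stack
is shortest, or until its marking is lexicographically least. We remove the
second by a \emph{finite-cover theorem}, which does not refer to nets. It
concerns any set of runs with outputs in $\Z^k$ that is well-quasi-ordered so
that two extensions of a run can be combined into one. It states that every
semilinear set of outputs is obtained by pumping finitely many runs. Hence a
statement ``for every input in a semilinear set there is a run'' always has a
finite certificate when it is true.

Three negative results mark the limits. For conservative nets, one inhibiting
place raises the complexity of structural liveness from EXPSPACE to Ackermann.
Two inhibiting places make the problem undecidable. Finally, with a stack or
with a single inhibitor arc, it is undecidable whether a deadlock always remains
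reachable. So the theorem of Jan\v{c}ar and Leroux on home spaces fails in both
extensions, although its consequences for liveness survive.

The complexity gap for structural liveness of plain Petri nets, left open
in~\cite{JLV26}, is not narrowed here. For pushdown nets we give no complexity
upper bound, because our proof of the finite-cover theorem is not constructive.

\emph{Related research.}
Our overall plan is that of~\cite{JP19}: describe dead configurations, and then
test whether their predecessors contain a semilinear set. The idea of replacing
a non-semilinear set by a semilinear ``core'' that is reachable from all its
elements comes from~\cite{JL24}.

For Petri nets, the inclusion of a semilinear set in a reachability set was
shown decidable by Hauschildt~\cite{Hau90}. Leroux~\cite{Ler13} reproved this by
a finite-cover argument, which is the closest predecessor of our theorem; it was
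extended to hierarchical tests in~\cite{Gut24}. These proofs, like those
in~\cite{GRE23,GCL25}, need geometric information that is specific to the model,
such as the definability of certain cones in linear arithmetic. We show that
the order on runs suffices by itself. In particular, we use~\cite{GKM26} only as
a black box.

The order on runs goes back to Jan\v{c}ar~\cite{Jan90}. Leroux, Praveen,
Schnoebelen, and Sutre~\cite{LPSS19} extended it to pushdown nets, and
amalgamation is studied abstractly in~\cite{ASSZ24}. Excluding hyperplanes of
irrational slope is also a step in the proof by Angluin, Aspnes, Eisenstat, and
Ruppert~\cite{AAER07} that population protocols compute only semilinear
predicates; their theorem is a special case of Corollary~\ref{cor:stable}.
Other problems for nets with inhibitor arcs are treated in~\cite{BFLZ12,ACD17}.
We know of no earlier decision procedure for liveness in either of our two
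models.

\emph{Organization of the paper.}
Section~\ref{sec:defs} contains the definitions and the statements of the
results. Section~\ref{sec:push} proves decidability for pushdown nets, using the
finite-cover theorem, whose proof is in Section~\ref{sec:cover}.
Section~\ref{sec:hier} gives the upper bound for hierarchical nets, and
Section~\ref{sec:lower} gives the negative results.

\section{Basic Definitions, and Results}\label{sec:defs}

We write $\N_+=\N\smallsetminus\{0\}$ and $[i,j]=\{i,\dots,j\}$. Vectors are
compared component-wise, $e_i$ is the $i$th unit vector, and
$\nrm{x}=\max_i|x(i)|$. For $F\subseteq\Z^k$, the set of finite sums of elements
of $F$ is $F^*$, and the set of their nonnegative real combinations is
$\cone(F)$. For an alphabet $\Gamma$, the set of words is $\Gamma^*$, and $\eps$
is the empty word.

\para{Semilinear sets.}
A set $b+F^*$ with $b\in\Z^k$ and $F\subseteq\Z^k$ finite is \emph{linear}, with
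\emph{base} $b$ and \emph{periods} $F$. Finite unions of linear sets are
\emph{semilinear}. The semilinear subsets of $\N^k$ are effectively the sets
definable in Presburger arithmetic~\cite{GS66}. Every semilinear subset of
$\Z^k$ is a finite union of linear sets with linearly independent
periods~\cite{ES69}.

\para{Nets, pushdown nets, inhibitor nets.}
As in~\cite{JLV26}, a \emph{$d$-dim net} is a finite set $A$ of \emph{actions}
$a=(a_-,a_+)\in\N^d\times\N^d$. The indices in $[1,d]$ are \emph{places}, and the
vectors in $\N^d$ are \emph{markings}. We put $\Delta(a)=a_+-a_-$. The steps are
$x\step{a}x+\Delta(a)$ for $x\geq a_-$.

In a \emph{pushdown net} with a finite stack alphabet $\Gamma$, each action also
carries $\alpha_a\in\Gamma\cup\{\eps\}$ and $\beta_a\in\Gamma^*$. A
\emph{configuration} is a pair $(x,w)\in\N^d\times\Gamma^*$, and the steps are
\[
(x,\alpha_aw)\step{a}(x+\Delta(a),\beta_aw)
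\qquad\text{for } x\geq a_-,\ w\in\Gamma^*.
\]

In an \emph{inhibitor net}, each action instead carries a set
$I_a\subseteq[1,d]$ of \emph{inhibiting places}; each pair $(i,a)$ with
$i\in I_a$ is an \emph{inhibitor arc}. The configurations are the markings, and
a step $x\step{a}x+\Delta(a)$ requires $x\geq a_-$ and $x(i)=0$ for all
$i\in I_a$. The net is \emph{hierarchical} if $I_a=[1,h(a)]$ for all $a$, where
$h(a)\in[0,d]$. A net with one inhibiting place is hierarchical after
renumbering. A net is \emph{$1$-conservative} if $\sum_i\Delta(a)(i)=0$ for all
$a$.

In all cases, $a$ is \emph{enabled} at $c$ if $c\step{a}c'$ for some $c'$. We
write $c\step{\sigma}c'$ for an \emph{execution} of an action sequence $\sigma$,
and $c\reach c'$ if there is such an execution. We put
$\Reach(c)=\{c'\mid c\reach c'\}$.

\para{Liveness problems.}
A set $B$ of actions is \emph{dead at} $c$ if no configuration in $\Reach(c)$
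enables an action of $B$. It \emph{can die from} $c$ if it is dead at some
$c'\in\Reach(c)$. A configuration is \emph{live} if no single action can die
from it. Configurations reachable from a live one are live. We consider three
problems.
\begin{itemize}
\item \emph{Liveness:} is a given configuration of a given net live?
\item \emph{Structural liveness:} does a given net have a live configuration?
\item \emph{Constrained structural liveness:} given also a semilinear set
$S\subseteq\N^d$, is some $x\in S$ live? For pushdown nets, a word $w$ is given
too, and we ask whether $(x,w)$ is live for some $x\in S$.
\end{itemize}
The third problem covers nets with control states: the states become places, and
$S$ says that they hold exactly one token in total.

\begin{thm}[\textbf{Decidability for pushdown nets}]\label{thm:push}
Liveness, structural liveness, and constrained structural liveness are decidable
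for pushdown nets.
\end{thm}

\begin{thm}[\textbf{Complexity for hierarchical nets}]\label{thm:hier}
Liveness, structural liveness, and constrained structural liveness are
Ackermann-complete for hierarchical inhibitor nets.
\end{thm}

\begin{thm}[\textbf{Lower bounds for structural liveness}]\label{thm:lower}
Structural liveness is
\begin{enumerate}
\item Ackermann-hard for $1$-conservative nets with one inhibiting place;
\item undecidable for $1$-conservative nets with two inhibiting places;
\item Ackermann-hard for pushdown nets.
\end{enumerate}
\end{thm}

\para{Home spaces.}
A set $H$ of configurations is a \emph{home space} for $c$ if every
$c'\in\Reach(c)$ can reach $H$. For Petri nets and semilinear $H$ this is
decidable~\cite{JL24}. A \emph{deadlock} is a configuration that enables no
action.

\begin{thm}[\textbf{Undecidability of home spaces}]\label{thm:home}
It is undecidable whether the deadlocks form a home space for a given
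configuration, both for pushdown nets and for nets with a single inhibitor arc.
\end{thm}

\para{Run systems.}
A quasi-order is a \emph{well-quasi-order} (wqo) if every infinite sequence
$\rho_1,\rho_2,\dots$ has $i<j$ with $\rho_i\sqsubseteq\rho_j$. Products and
subsets of wqos are wqos. Every subset $U$ of a wqo has a \emph{finite basis},
that is, a finite $U_0\subseteq U$ such that each element of $U$ is above an
element of $U_0$.

\begin{defi}[\textbf{Run systems, pumps, pumped sets}]
A \emph{run system in $\Z^k$} consists of a wqo $(\Omega,\sqsubseteq)$ of
\emph{runs} and a map $\val\colon\Omega\to\Z^k$ with the following
\emph{amalgamation} property. If $\rho\sqsubseteq\rho_1$ and
$\rho\sqsubseteq\rho_2$, then there is $\rho_3$ above both $\rho_1$ and $\rho_2$
with
\[
\val(\rho_3)=\val(\rho_1)+\val(\rho_2)-\val(\rho).
\]
The set of \emph{pumps} of $\rho$ is
$P(\rho)=\{\val(\rho')-\val(\rho)\mid\rho\sqsubseteq\rho'\}$. A \emph{pumped set}
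is a linear set $\val(\rho)+F^*$, where $F$ is a finite subset of $P(\rho)$.
\end{defi}

\begin{prop}[\textbf{Pumps add up and are inherited}]\label{prop:pumps}
Each $P(\rho)$ is a monoid, and every pumped set is contained in $\val(\Omega)$.
If $\rho\sqsubseteq\rho_1$, then $P(\rho)\subseteq P(\rho_1)$.
\end{prop}
\begin{proof}
Clearly $\zero\in P(\rho)$. Let $\rho\sqsubseteq\rho_i$ and
$p_i=\val(\rho_i)-\val(\rho)$ for $i=1,2$. The amalgam $\rho_3$ witnesses both
$p_1+p_2\in P(\rho)$ and $p_2\in P(\rho_1)$.
\end{proof}

The set $\val(\Omega)$ need not be semilinear; every reachability set of a Petri
net has this form. Nevertheless, its semilinear subsets have finite certificates.

\begin{thm}[\textbf{Finite covers}]\label{thm:cover}
In every run system, each semilinear subset of $\val(\Omega)$ is a finite union
of pumped sets.
\end{thm}

\begin{cor}[\textbf{Complementary value sets are semilinear}]\label{cor:compl}
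If $\val(\Omega_0)$ and $\val(\Omega_1)$ are disjoint and their union is
semilinear, then both sets are semilinear.
\end{cor}
\begin{proof}
The disjoint union of the two systems is a run system. Each of its pumped sets
lies within one of the two value sets. Apply Theorem~\ref{thm:cover}.
\end{proof}

\section{Decidability (Proof of Theorem~\ref{thm:push})}\label{sec:push}

We first introduce a class of sets for which the inclusion of a semilinear set
is decidable. We then show that the nonlive markings form a set of this class.

\subsection{Pushdown-definable sets}

For a word $\sigma$ over $\Z^n$ and $x,y\in\N^n$, we write $x\step{\sigma}y$ if
adding the letters of $\sigma$ one by one leads from $x$ to $y$ within $\N^n$. A
set $X\subseteq\N^k$ is \emph{pushdown-definable} if
\[
X=\{x\in\N^k\mid \zero\step{\sigma}(x,\zero)\text{ for some }\sigma\in L\}
\]
for a context-free language $L$ over a finite subset of $\Z^n$, where $n\geq k$.
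Such a set is presented by a grammar for $L$. We need two known results.

\begin{lem}[\cite{GKM26}, \textbf{Reachability with a stack}]\label{lem:gkm}
Given a context-free language $L$ over a finite subset of $\Z^n$ and
$x,y\in\N^n$, it is decidable whether $x\step{\sigma}y$ for some $\sigma\in L$.
\end{lem}

Thus membership in pushdown-definable sets is decidable. So is emptiness, as we
may append $\{-e_1,\dots,-e_k\}^*$ to $L$.

A \emph{flow tree} for an execution $x\step{\sigma}y$ is a derivation tree of
$\sigma$ in which each node is annotated with the vectors reached before and
after its subword. We put $\operatorname{ends}(t)=(x,y)$ for such a tree $t$.

\begin{lem}[{\cite[Section 3]{LPSS19}}, \textbf{Amalgamation of flow trees}]\label{lem:lpss}
The flow trees of a grammar carry a decidable wqo in which comparable trees have
the same root symbol. If $t$ is below $t_1$ and $t_2$, then some $t_3$ above both
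$t_1$ and $t_2$ satisfies
$\operatorname{ends}(t_3)=\operatorname{ends}(t_1)+\operatorname{ends}(t_2)-\operatorname{ends}(t)$.
\end{lem}

\begin{lem}[\textbf{Inclusion of a semilinear set}]\label{lem:incl}
Given a semilinear $S\subseteq\N^k$ and a pushdown-definable $X\subseteq\N^k$, it
is decidable whether $S\subseteq X$.
\end{lem}
\begin{proof}
Let $\Omega$ consist of the flow trees $t$ with the start symbol at the root and
$\operatorname{ends}(t)=(\zero,(x,\zero))$ for some $x$, and put $\val(t)=x$. By
Lemma~\ref{lem:lpss}, this is a run system with $\val(\Omega)=X$, and its pumped
sets can be enumerated.

We run two procedures in parallel. The first looks for $x\in S$ with
$x\notin X$, using Lemma~\ref{lem:gkm}. The second looks for finitely many pumped
sets whose union contains $S$; this is an inclusion between semilinear sets, so
it can be tested. By Proposition~\ref{prop:pumps} and Theorem~\ref{thm:cover},
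the second procedure succeeds exactly when $S\subseteq X$.
\end{proof}

Fix a $d$-dim pushdown net $A$. For $w\in\Gamma^*$, a semilinear
$T\subseteq\N^d$, and a regular $K\subseteq\Gamma^*$, let
\[
\Pre(w,T,K)=\{x\in\N^d\mid (x,w)\reach(y,w')\text{ for some }y\in T,\ w'\in K\}.
\]

\begin{prop}[\textbf{Closure properties}]\label{prop:closure}
The sets $\Pre(w,T,K)$ are effectively pushdown-definable. Pushdown-definable
sets are effectively closed under union and under intersection with semilinear
sets.
\end{prop}
\begin{proof}
If markings are ignored, the action sequences that turn the stack $w$ into a word
of $K$ form a context-free language $L$. We use two blocks of $d$ counters. We
first add vectors $(e_i,e_i)$ at will, reaching some $(x,x)$. We then follow a
word of $L$, with each action $a$ replaced by the two letters
$(\zero,-a_-)(\zero,a_+)$. Finally, we subtract an element of $T$ from the second
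block, as a base followed by periods.

For a union, we pad the dimensions and take the union of the languages. For an
intersection with $S$, we add $k$ new output counters. At the end we move an
element of $S$, as a base followed by periods, from the old outputs to the new
ones.
\end{proof}

The next argument is due to Valk and Jantzen~\cite{VJ85}.

\begin{prop}[\textbf{Upward closed sets}]\label{prop:upward}
If a pushdown-definable set $X\subseteq\N^k$ is upward closed, then a finite $M$
with $X=M+\N^k$ can be computed.
\end{prop}
\begin{proof}
Start with $M=\emptyset$. While $X\smallsetminus(M+\N^k)$ is nonempty, find one
of its elements and add it to $M$. This is effective by
Proposition~\ref{prop:closure} and Lemma~\ref{lem:gkm}. It terminates because
$\leq$ is a wqo on $\N^k$.
\end{proof}

\subsection{Dead configurations}

An execution stays valid when tokens are added, and when a word is put under the
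stack:
\begin{equation}\label{eq:replay}
(x,w)\step{\sigma}(y,w')\quad\text{implies}\quad
(x+z,ww'')\step{\sigma}(y+z,w'w'')
\end{equation}
for all $z\in\N^d$ and $w''\in\Gamma^*$. For $\gamma\in\Gamma$, let
$O_\gamma=\Pre(\gamma,\N^d,\{\eps\})$ be the set of markings from which the stack
$\gamma$ can be emptied, and let $K_\gamma=\gamma\Gamma^*$. We also put
$O_\eps=\emptyset$ and $K_\eps=\{\eps\}$.

\begin{prop}[\textbf{A stack that cannot be emptied hides what is below}]\label{prop:hide}
Let $\gamma\in\Gamma$, $x\notin O_\gamma$, and $w\in\Gamma^*$. Then
$(y,w')\mapsto(y,w'w)$ is a bijection from $\Reach(x,\gamma)$ to
$\Reach(x,\gamma w)$ that preserves steps in both directions.
\end{prop}
\begin{proof}
Each $(y,w')\in\Reach(x,\gamma)$ has $w'\neq\eps$. Actions read at most the top
symbol, so $(y,w')$ and $(y,w'w)$ enable the same actions, with corresponding
results.
\end{proof}

For $B\subseteq A$ and $\gamma\in\Gamma\cup\{\eps\}$, we define
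\[
E_{\gamma,B}=\bigcup_{a\in B}\Pre(\gamma,\ a_-+\N^d,\ \alpha_a\Gamma^*),
\qquad
D_{\gamma,B}=\N^d\smallsetminus(O_\gamma\cup E_{\gamma,B}).
\]
Thus $x\in E_{\gamma,B}$ means that $B$ is not dead at $(x,\gamma)$. The set
$O_\gamma\cup E_{\gamma,B}$ is upward closed by~\eqref{eq:replay}. Hence
$D_{\gamma,B}$ is semilinear, and Proposition~\ref{prop:upward} computes it.

\begin{lem}[\textbf{A core of the dead configurations}]\label{lem:core}
Let $C_B=\bigcup_{\gamma\in\Gamma\cup\{\eps\}}D_{\gamma,B}\times K_\gamma$. Then
$B$ can die from a configuration if and only if that configuration can reach
$C_B$.
\end{lem}
\begin{proof}
If $x\in D_{\gamma,B}$, then $B$ is dead at $(x,\gamma)$. For $\gamma\in\Gamma$,
it is then dead at every $(x,\gamma w)$ by Proposition~\ref{prop:hide}. So $B$ is
dead throughout $C_B$.

Conversely, let $B$ be dead at $c$. Choose $(x,w')\in\Reach(c)$ with $w'$ as short
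as possible; $B$ is dead at $(x,w')$ too. If $w'=\eps$, then $x\in D_{\eps,B}$.
Otherwise, write $w'=\gamma w$ with $\gamma\in\Gamma$. By~\eqref{eq:replay},
$x\in O_\gamma$ would make the shorter stack $w$ reachable, and
$x\in E_{\gamma,B}$ would allow an action of $B$ to occur. Hence
$x\in D_{\gamma,B}$.
\end{proof}

Consequently, for each $w\in\Gamma^*$ the set
\begin{equation}\label{eq:die}
\Die(B,w)=\{x\mid B\text{ can die from }(x,w)\}
=\bigcup_{\gamma\in\Gamma\cup\{\eps\}}\Pre(w,D_{\gamma,B},K_\gamma)
\end{equation}
is effectively pushdown-definable.

\subsection{Proof of Theorem~\ref{thm:push}}

The set $N_w=\bigcup_{a\in A}\Die(\{a\},w)$ consists of the markings $x$ for which
$(x,w)$ is nonlive. It is effectively pushdown-definable by~\eqref{eq:die}.
Liveness asks whether $x\notin N_w$, which is decidable by Lemma~\ref{lem:gkm}.
Constrained structural liveness asks whether $S\not\subseteq N_w$, which is
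decidable by Lemma~\ref{lem:incl}.

For structural liveness, suppose that $c$ is live, and choose
$(x,w')\in\Reach(c)$ with $w'$ shortest. This configuration is live. If
$w'=\gamma w$ with $\gamma\in\Gamma$, then $x\notin O_\gamma$ as above, so
$(x,\gamma)$ is live by Proposition~\ref{prop:hide}. Hence $A$ is structurally
live if and only if $\N^d\not\subseteq N_\gamma$ for some
$\gamma\in\Gamma\cup\{\eps\}$. This is decidable by Lemma~\ref{lem:incl}.\qed

\begin{rem}
Lemma~\ref{lem:gkm} cannot be avoided, since the converse reduction
of~\cite{Hac74} carries over. Reachability reduces to asking whether $(x,w)$ can
reach a configuration with marking $\zero$. Add places $p,f,g$, with one token in
$p$, and let all old actions read $p$. The token may move from $p$ to $f$. It may
move from $f$ to $g$ by consuming a token of any old place. Further actions read
$g$, add a token to every place, and push any symbol. If the marking $\zero$ is
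reachable, then the new net can deadlock. Otherwise $g$ can always be marked, and
the new initial configuration is live.
\end{rem}

We record one more consequence of~\eqref{eq:die}.

\begin{cor}[\textbf{Stable computation with a stack}]\label{cor:stable}
Let $A$ be a pushdown net, $w\in\Gamma^*$, $S\subseteq\N^d$ semilinear, and
$B_0,B_1\subseteq A$. Suppose that, for each $x\in S$, exactly one of $B_0,B_1$
can die from $(x,w)$. Then the sets $S\cap\Die(B_0,w)$ and $S\cap\Die(B_1,w)$ are
semilinear.
\end{cor}
\begin{proof}
Both sets are pushdown-definable, and so they are value sets of run systems. They
partition $S$, and Corollary~\ref{cor:compl} applies.
\end{proof}

To apply this to a population protocol, add for each state an action that merely
reads it. Let $B_b$ consist of these actions for the states whose output is not
$b$. Then $B_b$ is dead exactly at the stable consensus configurations with
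output $b$. So stably computed predicates are semilinear, even if the agents
share a stack.

\section{Finite Covers by Pumped Sets (Proof of Theorem~\ref{thm:cover})}\label{sec:cover}

We will suppose that a sequence of values escapes all pumped sets, and consider a
direction $v$ in which it tends to infinity. We find many runs whose pumps
surround $v$. We then factor out the smallest rational subspace containing $v$,
and use induction on the dimension. The direction $v$ may be irrational, and the
following observation is what handles this case.

\begin{lem}[\textbf{Nonnegative forms take well-ordered values}]\label{lem:wo}
Let $\rho$ be a run, $V$ a subspace of $\R^k$, and $f\colon V\to\R$ a linear form
that is nonnegative on $P(\rho)\cap V$. Then $f(P(\rho)\cap V)$ contains no
infinite strictly decreasing sequence.
\end{lem}
\begin{proof}
Suppose that $f(p_1)>f(p_2)>\cdots$, where $p_i=\val(\rho_i)-\val(\rho)\in V$ and
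$\rho\sqsubseteq\rho_i$. Take $i<j$ with $\rho_i\sqsubseteq\rho_j$. Then
$q=p_j-p_i$ is in $P(\rho_i)\cap V$, and $f(q)<0$. For each $n\in\N$ we have
$nq\in P(\rho_i)$, and hence $p_i+nq\in P(\rho)\cap V$ by transitivity of
$\sqsubseteq$. But $f(p_i+nq)<0$ for large $n$, a contradiction.
\end{proof}

\begin{exa}
The monoids $\{(x,y)\in\N^2\mid y\leq\sqrt2\,x\}$ and
$\{(x,y)\in\N^2\mid y\geq\sqrt2\,x\}$ cover $\N^2$, but finitely generated
submonoids of them never do. So Theorem~\ref{thm:cover} does not follow from
$\val(\Omega)$ being a finite union of translated monoids. Lemma~\ref{lem:wo},
with the forms $\pm(\sqrt2\,x-y)$, shows that neither monoid is of the form
$P(\rho)$.
\end{exa}

\para{Directions, and runs that surround them.}
Fix a nonzero $v\in\R^k$ with $v\geq\zero$. Let $V$ be the smallest subspace of
$\R^k$ that contains $v$ and is spanned by rational vectors. Let
$\Lambda=V\cap\Z^k$. The minimality of $V$ has two consequences. First,
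\begin{equation}\label{eq:support}
v(i)=0\ \text{ implies }\ z(i)=0\ \text{ for all }z\in V.
\end{equation}
Second, the coordinates of $v$ in a basis of the lattice $\Lambda$ are linearly
independent over $\mathbb{Q}$. Kronecker's theorem~\cite[Theorem~444]{HW}
therefore says that, for every $m\in\N_+$ and $u\in V$,
\begin{equation}\label{eq:kron}
\text{there are $z_n\in m\Lambda$ and reals $\tau_n\to+\infty$ with }
z_n-\tau_nv\to u .
\end{equation}

We say that a run $\rho$ \emph{surrounds} $v$ if $v$ lies in the interior of
$\cone(P(\rho)\cap V)$, taken in the space $V$. By Proposition~\ref{prop:pumps},
every run above such a run surrounds $v$ too.

\begin{lem}[\textbf{Surrounding runs exist in every coset}]\label{lem:surround}
Suppose that $\val(\Omega)=\N^k$. For all $y\in\N^k$ and $m\in\N_+$, some run with
value in $y+m\Lambda$ surrounds $v$.
\end{lem}
\begin{proof}
Let $\rho_1,\dots,\rho_s$ be a finite basis of the set of runs with value in
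$y+m\Lambda$, and suppose that none of them surrounds $v$. By the separating
hyperplane theorem, for each $i$ there is a nonzero linear form $f_i$ on $V$ with
\[
f_i\geq0\text{ on }P(\rho_i)\cap V,\qquad f_i(v)\leq0.
\]
Put $W_i=f_i(\val(\rho_i)-y)+f_i(P(\rho_i)\cap V)$. This set of reals is bounded
below. By Lemma~\ref{lem:wo} it is dense in no interval, so its closure
$\overline{W_i}$ has empty interior.

Let $z\in m\Lambda$ satisfy $y+z\geq\zero$. Then $y+z$ is the value of a run above
some $\rho_i$, and so $y+z-\val(\rho_i)\in P(\rho_i)\cap V$. This proves that
\begin{equation}\label{eq:inW}
z\in m\Lambda\text{ and }y+z\geq\zero\quad\text{imply}\quad
f_i(z)\in W_i\text{ for some }i.
\end{equation}

Each $f_i$ is a continuous open map, so $f_i^{-1}(\overline{W_i})$ is closed with
empty interior. Finitely many such sets cannot cover $V$. We can thus choose
$u\in V$ with $f_i(u)\notin\overline{W_i}$ for all $i$, and take $z_n,\tau_n$ as
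in~\eqref{eq:kron}.

Each component of $z_n$ either tends to $+\infty$ or, by~\eqref{eq:support}, is
always zero. Hence $y+z_n\geq\zero$ for large $n$. If $f_i(v)<0$, then
$f_i(z_n)\to-\infty$. If $f_i(v)=0$, then $f_i(z_n)\to f_i(u)$. In both cases
$f_i(z_n)\notin W_i$ for large $n$. This contradicts~\eqref{eq:inW}.
\end{proof}

\begin{lem}[\textbf{Surrounding runs absorb long vectors near $v$}]\label{lem:absorb}
There is $m\in\N_+$ such that every run $\rho$ surrounding $v$ has a finite set
$G\subseteq P(\rho)$ with the following property: if $r_n\in m\Lambda$,
$\tau_n\to+\infty$, and $r_n/\tau_n\to v$, then $r_n\in G^*$ for all large $n$.
\end{lem}
\begin{proof}
The runs surrounding $v$ have a finite basis, and pumps are inherited upwards. So
it suffices to find $m$ and $G$ for one such run $\rho$; we then multiply the
numbers $m$ obtained for the basis.

Take a full-dimensional simplex of $V$ inside $\cone(P(\rho)\cap V)$ with $v$ in
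its interior. Its vertices are combinations of finitely many pumps. Hence $v$ is
interior to $\cone(G)$ for some
$G=\{g_1,\dots,g_\ell\}\subseteq P(\rho)\cap V$. As $G$ spans $V$, the group $H$
generated by $G$ contains $m\Lambda$ for some $m\in\N_+$.

Only finitely many $h\in H$ have the form $\sum_j\lambda_jg_j$ with
$0\leq\lambda_j<1$. Each of them is an integer combination of $G$. So there is a
multiple $g$ of $g_1+\dots+g_\ell$ such that $g+h\in G^*$ for all these $h$. By
rounding coefficients down, every element of $H\cap\cone(G)$ is an element of
$G^*$ plus such an $h$. Therefore
\[
g+(H\cap\cone(G))\subseteq G^*.
\]
Now $r_n-g\in H$, and $(r_n-g)/\tau_n$ tends to $v$ within $V$. Thus
$r_n-g\in\cone(G)$ for large $n$, and then $r_n\in G^*$.
\end{proof}

We also need a standard fact on linear equations.

\begin{prop}[\textbf{Preimages of linear size}]\label{prop:lift}
Let $\pi\colon\Z^k\to\Z^{k'}$ be linear, and let $F\subseteq\Z^k$ be finite. There
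is a constant $\kappa$ such that each $z\in\pi(F^*)$ equals $\pi(q)$ for some
$q\in F^*$ with $\nrm{q}\leq\kappa\nrm{z}$.
\end{prop}
\begin{proof}
Fix a closed orthant containing $z$. Consider the pairs $(\lambda,z')$ with
$\lambda\in\N^F$, $z'$ in this orthant, and $z'=\sum_{p\in F}\lambda(p)\pi(p)$. Up
to signs, they are the nonnegative integer solutions of a homogeneous linear
system, so they form a finitely generated monoid. Write a pair $(\lambda,z)$ as a
sum of generators, and drop the summands whose second part is zero. At most
$k'\nrm{z}$ summands remain, and their first parts yield $q$.
\end{proof}

\para{Proof of Theorem~\ref{thm:cover}.}
We use induction on $k$, for all run systems at once. The case $k=0$ is trivial,
so let $k>0$ and let $S\subseteq\val(\Omega)$ be semilinear.

\emph{Reduction to $\N^k$.}
We may assume that $S=\varphi(\N^j)$, where $\varphi(z)=b+\sum_iz(i)p_i$ and
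$p_1,\dots,p_j$ are linearly independent. In particular, $j\leq k$. Consider
\[
\widehat\Omega=\{(\rho,z)\in\Omega\times\N^j\mid\val(\rho)=\varphi(z)\},
\]
with the product order, where the value of $(\rho,z)$ is $z$. This is a run
system: the amalgam of $(\rho_1,z_1)$ and $(\rho_2,z_2)$ over $(\rho,z)$ is
$(\rho_3,z_1+z_2-z)$. Its value set is $\N^j$, and $\varphi$ maps its pumped sets
onto pumped sets of $\Omega$. If $j<k$, we are done by induction. So from now on
we may assume that $S=\val(\Omega)=\N^k$.

\emph{An escaping sequence.}
Suppose that no finite union of pumped sets is $\N^k$. There are countably many
pumped sets, say $L_1,L_2,\dots$. Choose
$x_n\in\N^k\smallsetminus(L_1\cup\dots\cup L_n)$. Then
\begin{equation}\label{eq:escape}
\text{each pumped set contains $x_n$ for only finitely many $n$,}
\end{equation}
and this remains true for subsequences. All singletons in $\N^k$ are pumped sets,
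so $\tau_n=\nrm{x_n}$ tends to infinity. Passing to a subsequence, we have
$x_n/\tau_n\to v$ for some nonzero $v\geq\zero$. Define $V$ and $\Lambda$ for this
$v$, and take $m$ from Lemma~\ref{lem:absorb}. Passing to a subsequence again, we
have $x_n\in y+m\N^k$ for a fixed $y\in[0,m-1]^k$.

\emph{Induction modulo $V$.}
Let $\pi\colon\R^k\to\R^{k'}$ be given by an integer matrix with kernel $V$, where
$k'=k-\dim V<k$. Let
\[
\Omega'=\{\rho\in\Omega\mid \rho\text{ surrounds }v\text{ and }
\val(\rho)\in y+m\Z^k\}.
\]
An amalgam of runs in $\Omega'$ is in $\Omega'$. So $\Omega'$, with the map
$\pi\circ\val$, is a run system in $\Z^{k'}$. Applying Lemma~\ref{lem:surround} to
each point of $y+m\N^k$ shows that its value set contains the linear set
$\pi(y+m\N^k)$.

By induction, this linear set is a finite union of pumped sets of $\Omega'$. One
of them contains $\pi(x_n)$ for infinitely many $n$, and we keep only these $n$.
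We thus have $\rho\in\Omega'$ and a finite $F\subseteq P(\rho)\cap m\Z^k$ with
\[
\pi(x_n-\val(\rho))\in\pi(F^*)\quad\text{for all }n.
\]

\emph{Lifting back.}
Since $\pi(v)=\zero$, we have $\pi(x_n-\val(\rho))/\tau_n\to\zero$. By
Proposition~\ref{prop:lift}, there are $q_n\in F^*$ with
$\pi(q_n)=\pi(x_n-\val(\rho))$ and $q_n/\tau_n\to\zero$. Put
\[
r_n=x_n-\val(\rho)-q_n .
\]
Then $r_n\in V\cap m\Z^k=m\Lambda$ and $r_n/\tau_n\to v$. As $\rho$ surrounds $v$,
Lemma~\ref{lem:absorb} gives a finite $G\subseteq P(\rho)$ with $r_n\in G^*$ for
large $n$. So the pumped set $\val(\rho)+(F\cup G)^*$ contains $x_n$ for
infinitely many $n$. This contradicts~\eqref{eq:escape}.\qed

\section{Upper Bound for Hierarchical Nets (Proof of Theorem~\ref{thm:hier})}\label{sec:hier}

Liveness is Ackermann-hard already for Petri nets, and it is a special case of
constrained structural liveness. The hardness of structural liveness is
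Theorem~\ref{thm:lower}(1). It remains to prove the upper bound for the
constrained problem, which includes the other two.

\subsection{Dead markings}

Fix a $d$-dim hierarchical net $A$. For $\ell\in[0,d]$, let
\[
M_\ell=\{x\in\N^d\mid x(i)=0\text{ for all }i\leq\ell\},\qquad
A_\ell=\{a\in A\mid h(a)\leq\ell\}.
\]
For $a\in A$, let $E_{\ell,a}$ be the set of those $x\in M_\ell$ from which the
subnet $A_\ell$ can reach a marking $y$ such that
\begin{enumerate}
\item[(i)] $\ell<d$, $y\in M_\ell$, and $y(\ell+1)<x(\ell+1)$; or
\item[(ii)] $a\in A_\ell$ and $a$ is enabled at $y$.
\end{enumerate}
Executions of $A_\ell$ stay valid when a vector of $M_\ell$ is added. Hence
$E_{\ell,a}$ is upward closed within $M_\ell$, and the set
\[
D_{\ell,a}=\{x\in M_\ell\smallsetminus E_{\ell,a}\mid \ell=d\text{ or }x(\ell+1)>0\}
\]
is semilinear.

\begin{lem}[\textbf{A core of the dead markings}]\label{lem:hiercore}
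A marking is nonlive if and only if it can reach the set
$C=\bigcup_{\ell,a}D_{\ell,a}$.
\end{lem}
\begin{proof}
Let $x\in D_{\ell,a}$, and let $y$ be reachable from $x$ in $A_\ell$. If $y$
enabled an action outside $A_\ell$, then $y\in M_{\ell+1}$, and (i) would hold. So
no such action is ever enabled, and all executions from $x$ are executions of
$A_\ell$. As (ii) fails too, $a$ is dead at $x$.

Conversely, let $a$ be dead at $x_0$. Let $x$ be the lexicographically least
element of $\Reach(x_0)$, and let $\ell$ be the number of its leading zeros. Then
(i) is impossible by the choice of $x$, and (ii) is impossible as $a$ is dead.
Hence $x\in D_{\ell,a}$.
\end{proof}

\subsection{Complexity}

A \emph{VASS with nested zero tests} is a finite automaton with $n$ counters over
$\N$. Each transition adds an integer vector or tests that the first $j$ counters
are zero, for some $j$. It \emph{defines} the set of those $x\in\N^k$ for which it
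can go from its initial state with counters $\zero$ to its final state with
counters $(\zero,x)$.

Let $F_0(s)=s+1$ and $F_{j+1}(s)=F_j^{(s+1)}(s)$, where the superscript denotes
iteration. A time bound $F_{\mathrm{poly}(d)}(s)$ on inputs of size $s\geq d$ is
Ackermannian~\cite{Sch16}. We use the results of Guttenberg, Czerwi\'nski, and
Lasota in the following form.

\begin{lem}[\cite{GCL25}, \textbf{Bounds for nested zero tests}]\label{lem:gcl}
There is a polynomial $p$ such that, for a set $X$ defined by a system of size $s$
with $n$ counters:
\begin{enumerate}
\item emptiness and semilinearity of $X$ are decidable in time $F_{p(n)}(s)$;
\item if $X$ is nonempty, it contains a vector of norm at most $F_{p(n)}(s)$.
\end{enumerate}
\end{lem}

Item (2) is provided by the bounded asymptotic overapproximations computed
in~\cite{GCL25}. That paper deals with the whole relation between initial and
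final counter values. This relation is a copy of $X$ once we test all counters for
zero at the start, and all non-output counters at the end.

For a subnet of $A$ and a semilinear $R\subseteq\N^d\times\N^d$, the set
\begin{equation}\label{eq:sections}
\{x\mid x\reach y\text{ and }(x,y)\in R\text{ for some }y\}
\end{equation}
is defined by a system with $3d$ counters. The system generates $(x,y,x)$ with
$(x,y)\in R$, simulates the subnet on the first block, and then decrements the
first two blocks together. All operations on semilinear sets below take elementary
time.

\para{Computing the core.}
The set $E=E_{\ell,a}$ has the form~\eqref{eq:sections}, and so have its subsets
obtained by fixing some components. Let $s$ be the size of the input. By
Lemma~\ref{lem:gcl}(2), there is a function $g$ with
$b\leq g(b)\leq F_{\mathrm{poly}(d)}(s+b)$ and the following property. If we fix
some components to values at most $b$ and the resulting subset of $E$ is nonempty,
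then it has an element of norm at most $g(b)$.

Let $x$ be a minimal element of $E$. Put $b_j=g^{(j)}(0)$ and
$J_j=\{i\mid x(i)\leq b_j\}$. Some $x'\in E$ of norm at most $b_{j+1}$ agrees with
$x$ on $J_j$. If $J_{j+1}=J_j\neq[1,d]$, then $x'\leq x$ and $x'\neq x$, which is
impossible. Hence $J_d=[1,d]$, that is, $\nrm{x}\leq b_d$.

So we find all minimal elements of $E$ by testing the vectors of norm at most
$b_d$. This yields $C$ in time $F_{\mathrm{poly}(d)}(s)$.

\para{Testing the inclusion.}
Let $N$ be the set of nonlive markings in $S$. By Lemma~\ref{lem:hiercore}, it has
the form~\eqref{eq:sections} with $R=S\times C$. We must decide whether $N=S$. Fix
a non-semilinear set $H\subseteq\N^3$ that is defined without zero
tests~\cite{HP79}, and consider
\[
X=(N\times\N^3)\cup(S\times H).
\]
If $N=S$, then $X=S\times\N^3$ is semilinear. If $x\in S\smallsetminus N$, then
$\{z\mid(x,z)\in X\}=H$, so $X$ is not semilinear. The set $X$ is defined by a
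system with $O(d)$ counters and of size at most $F_{\mathrm{poly}(d)}(s)$.
Lemma~\ref{lem:gcl}(1) thus decides whether $N=S$ in time
$F_{\mathrm{poly}(d)}(s)$.\qed

\section{Hardness and Undecidability (counterparts of Theorems~\ref{thm:push} and~\ref{thm:hier})}\label{sec:lower}

Here we give names to places and write markings as formal sums. An action is
written $a_-\to a_+$, followed by its inhibiting places in square brackets.

\subsection{Structural liveness (proof of Theorem~\ref{thm:lower})}

A \emph{counter program} has a finite set $Q$ of states, counters $1,\dots,n$ with
$n\geq1$, and instructions $(p,\mathit{op},q)$. The operation increments a counter,
decrements it, or tests it for zero. The program \emph{accepts} if it can go from
a state $q_0$ to a state $q_f$, with all counters zero at both ends. Acceptance is
\begin{enumerate}
\item[(A)] Ackermann-hard for programs without zero tests~\cite{CO21,Ler21};
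\item[(B)] undecidable for programs with two counters~\cite{Min67}.
\end{enumerate}
One construction serves both cases. As in~\cite{JP19,JLV26}, the net can abandon
and restart a simulation, and a successful simulation lets it enable every action.

\para{The net.}
The \emph{control places} are $Q\cup\{r,r',g\}$. There is a store place $o$, and
each counter $i$ has a place $c_i$ and a \emph{shadow place} $s_i$. In case (A),
all the $s_i$ are one and the same place. In case (B), $s_1\neq s_2$. Let $\Sigma$
be the set of shadow places. The actions are as follows, for all $i\in[1,n]$.
\begin{enumerate}
\item \emph{Simulation.} An instruction from $p$ to $q$ that increments,
decrements, or tests counter $i$ gives, respectively,
\[
p+2o\to q+c_i+s_i,\qquad p+c_i+s_i\to q+2o,\qquad p\to q\ [s_i].
\]
\item \emph{Abandoning.} $p\to r$ for all $p\in Q$; \ $r+c_i+s_i\to r+2o$; \
$r+2o\to r+c_i+s_i$.
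\item \emph{Restart.} $t\colon r\to r'\ [\Sigma]$; \ $r'+c_i\to r'+o$; \
$r'\to q_0$.
\item \emph{Success.} $t_f\colon q_f\to g\ [\Sigma]$; \ $g+2o\to g+c_i+s_i$; \
$g+o\to g+c_i$; \ $g\to p$ for all $p\in Q$.
\end{enumerate}
The net is $1$-conservative, and its inhibiting places are those in $\Sigma$. The
number of control tokens is invariant, and so is the number $N$ of other tokens.
Any control token can move to $r$ without touching other tokens. We put
$x_N=q_0+N\cdot o$.

For $s\in\Sigma$, the \emph{excess} of $s$ in a marking $x$ is
\[
\delta_s(x)=x(s)-\sum_{i:\,s_i=s}x(c_i).
\]
Only the actions $r'+c_i\to r'+o$ raise an excess, and only the actions
$g+o\to g+c_i$ lower it.

\begin{prop}[\textbf{Executions from $x_N$}]\label{prop:xN}
Every marking in $\Reach(x_N)$ can reach $x_N$. If $t_f$ is not dead at $x_N$,
then the program accepts.
\end{prop}
\begin{proof}
There is one control token, and all shadow places are empty while it is in $r'$.
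So no excess is positive right after a raising action, and hence no excess is ever
positive. From any reachable marking we can therefore move to $r$ and empty the
shadow places. We then execute $t$, empty all $c_i$, and move to $q_0$, which
gives $x_N$.

Consider an execution from $x_N$ up to the first occurrence of $t_f$. The place
$g$ is empty during it, so no excess is lowered. While all excesses are zero, the
$c_i$ are empty whenever $r'$ is marked, so no excess is raised either. Thus all
excesses stay zero, and each step $r'\to q_0$ yields $x_N$.

After the last visit to $x_N$, only simulation actions occur before $t_f$. Since
the excesses are zero, all simulated tests are correct, and all counters are zero
when $t_f$ occurs. So the program accepts.
\end{proof}

\begin{lem}[\textbf{Acceptance reduces to structural liveness}]\label{lem:red}
The net is structurally live if and only if the program accepts.
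\end{lem}
\begin{proof}
If the program accepts, then $x_N\reach g+N\cdot o$ for some $N\geq2$. From there
we can create $c_i+s_i$, or $c_i$ alone, or nothing, and then move to any state of
$Q$ and on to $r$. If the shadow places are empty, we can continue to $r'$. In this
way every action can be enabled. By Proposition~\ref{prop:xN}, $x_N$ is live.

Conversely, let $x$ be live. It has at least one control token and $N\geq2$ other
tokens, since otherwise $r+2o\to r+c_1+s_1$ would be dead. As $t$ is not dead, we
can reach a marking with a token in $r'$ and all shadow places empty. With this
token we empty all $c_i$, so that $o$ holds $N$ tokens.

Suppose that there are further control tokens. We move all of them to $r$, and
execute $r+2o\to r+c_1+s_1$ and then $r'+c_1\to r'+o$. Now $\delta_{s_1}=1$ and
$g$ is empty. A positive excess keeps $s_1$ marked, which disables $t_f$. So $g$
stays empty, and the excess is never lowered. Thus $t_f$ is dead, a contradiction.

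Hence there is one control token, and moving it to $q_0$ gives $x_N$. This marking
is live, so the program accepts by Proposition~\ref{prop:xN}.
\end{proof}

Cases (A) and (B) give parts (1) and (2) of Theorem~\ref{thm:lower}. For part (3),
take case (A) and replace the shadow place by a stack over $\{\#,\bot\}$. Producing
a shadow token pushes $\#$, consuming one pops $\#$, and $t$ and $t_f$ replace
$\bot$ by $\bot$. A stack $\#^j\bot w$ behaves exactly like $j$ shadow tokens, and
with a stack $\#^j$ the action $t$ is dead. So the pushdown net is structurally
live if and only if the inhibitor net is.\qed

\subsection{Home spaces (proof of Theorem~\ref{thm:home})}

Given $d$-dim Petri nets $A_1,A_2$ with markings $m_1,m_2$, it is undecidable
whether
\begin{equation}\label{eq:rabin}
\Reach_{A_1}(m_1)\subseteq\Reach_{A_2}(m_2).
\end{equation}
This is due to Rabin; see~\cite{Hac76}. It is used in~\cite{JL24} for home spaces
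that are themselves reachability sets. Our nets first choose
$m\in\Reach_{A_1}(m_1)$, and then try to run $A_2$ backwards from $m$ to $m_2$.
The stack, or the inhibitor arc, allows a failed attempt to be undone exactly.

For a block $X$ of $d$ places, $X(z)$ denotes the vector $z\in\N^d$ placed in $X$.
Below, $a$ ranges over $A_1$, $b$ over $A_2$, and $i$ over $[1,d]$. Both nets start
from the marking $p+X(m_1)$.

\para{A stack.}
The stack alphabet is $A_2$, and the stack is initially empty. The actions are
\begin{align*}
&p+X(a_-)\to p+X(a_+), && p\to q,\qquad q\to q,\\
&q+X(b_+)\to q+X(b_-)\ \text{ pushing }b, && q+X(b_-)\to q+X(b_+)\ \text{ popping }b,\\
&q+X(m_2)\to f, && f+X(e_i)\to q+X(m_2+e_i).
\end{align*}
The action $p\to q$ occurs with an arbitrary $m\in\Reach_{A_1}(m_1)$ in $X$.
Afterwards, a configuration $(q+X(z),\sigma)$ satisfies $z\step{\sigma}m$ in $A_2$,
and a configuration $(f+X(z),\sigma)$ satisfies $z+m_2\step{\sigma}m$.

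Such a configuration is a deadlock exactly when its marking is $f$. Every other
one can return to $(q+X(m),\eps)$ by popping the stack. From there, a deadlock is
reachable if and only if $m\in\Reach_{A_2}(m_2)$. So the deadlocks form a home
space exactly when~\eqref{eq:rabin} holds.

\para{One inhibitor arc.}
We use blocks $X,Y,Z$ and a place $s$ that holds the total number of tokens in $Y$
and $Z$. That is, each action consumes and produces as many tokens in $s$ as it
does in $Y$ and $Z$ together; we leave this implicit. The actions are
\begin{align*}
&p+X(a_-)\to p+X(a_+), && p\to p',\\
&p'+X(e_i)\to p'+Y(e_i)+Z(e_i), && p'\to q,\\
&q+Z(b_+)\to q+Z(b_-), && q+Z(m_2)\to f,\qquad q\to r,\\
&f+X(e_i)\to r+X(e_i), && f+Z(e_i)\to r+Z(e_i),\\
&r+Y(e_i)\to r+X(e_i), && r+Z(e_i)\to r,\qquad r\to p'\ [s].
\end{align*}
The action $p\to p'$ occurs with an arbitrary $m\in\Reach_{A_1}(m_1)$ in $X$. Let
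$x,y,z$ be the later contents of the three blocks. We always have $x+y=m$.
Moreover, $z=y$ in $p'$, $z\reach y$ in $q$, and $z+m_2\reach y$ in $f$, where
reachability refers to $A_2$.

Such a marking is a deadlock exactly when $f$ is marked and $x=z=\zero$, and then
$m_2\reach m$. Every other one can move to $r$ and return to $p'+X(m)$. If
$m_2\reach m$, then from $p'+X(m)$ we can copy all of $m$, run $A_2$ backwards to
$m_2$, and deadlock. Again, the deadlocks form a home space exactly
when~\eqref{eq:rabin} holds.\qed

\medskip
In the first net, the home space can be specified by the single marking $f$. In
the second, the deadlocks form a semilinear set. So both constructions give
instances of the semilinear home-space problem.

\end{document}
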